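\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Reg}{Reg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Explicit dynamics on all supersingular K3 surfaces]{Explicit dynamics on all supersingular K3 surfaces in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every supersingular K3 surface in every odd characteristic $p$, we construct an explicit automorphism of Salem degree $22$. None of its non-trivial powers lifts to characteristic zero. Its characteristic polynomial is given by one closed formula for all $p$ and all Artin invariants, and the proof needs neither a computer nor a Torelli theorem. The formula involves an auxiliary integer. For Artin invariant one and all large $p$, we also realize a formula in $p$ alone, of the least possible degree in $p$.
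\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a projective K3 surface has Salem degree $22$ if its characteristic polynomial on second cohomology is a Salem polynomial. This can only happen on a supersingular surface. Esnault and Oguiso observed that such an automorphism does not lift to characteristic zero \cite{EO}.

Write $X(p)$ for the supersingular K3 surface of Artin invariant $\sigma=1$ in odd characteristic $p$. Automorphisms of Salem degree $22$ were found on $X(3)$ in \cite{EO}, and shown to exist on $X(p)$ for $p=11$ and $p>13$ in \cite{EOY}. A computer search by Shimada produced examples for all $\sigma$ when $p\le 7919$, and for $\sigma=10$ when $p\le 17389$ \cite{Shi}. From these results, Yu \cite{Yu} and Brandhorst \cite{Br2} deduced existence on all supersingular K3 surfaces in odd characteristic. Their arguments pass to subgroups of finite index and give no formula.

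Explicit automorphisms with a closed formula for the characteristic polynomial are known in two infinite series, both with $\sigma=1$. Sch\"utt treats $p\equiv 2 \bmod 3$ \cite{Sch}, and Brandhorst treats $p\equiv 3\bmod 4$ \cite{Br1}. In this paper we remove the restrictions on both $p$ and $\sigma$.

Fix an integer $q\geq1$ such that the quaternion algebra $(-p,-q)_\Q$ ramifies exactly at $p$ and $\infty$. Any prime $q\equiv 3\bmod 4$ with $\left(\frac pq\right)=-1$ will do. In the two series above one can take $q=3$ and $q=1$ respectively. For an integer $n\geq 1$ put
\[
t=4pn^2,\qquad u=x-1,\qquad w=4n^2t(t-1)(x+1),
\]
and define polynomials in $\Z[x]$ by
\begin{align*}
P(x)&=u^4+t(2t^3-4t^2+t+6)u^3+3t^2(2t^2-4t+5)u^2+4t^3(t+1)u+4t^4,\\
R(x)&=u^5+\frac w2\Big((p+1)(q+1)u^3-q(p+1)^2u^2w+pq(pq+1)uw^2-p^2q^2w^3\Big),\\
S(x)&=x\,R(x)P(x)^4+x^{21}R(1/x)P(1/x)^4 .
\end{align*}

\begin{Theorem}\label{thm}
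Let $Y$ be a supersingular K3 surface over an algebraically closed field of odd characteristic $p$. Let $n\geq 1$, with $p^2\mid n$ if $\sigma(Y)>1$. Then there is an explicit $g\in\Aut(Y)$, composed of $20$ translations along elliptic fibrations, whose characteristic polynomial on $\NS(Y)$ is $S(x)$. This is a Salem polynomial of degree $22$, and $g^r$ does not lift to characteristic zero for any $r\neq 0$.
\end{Theorem}

The construction takes place on the Kummer surface of $E\times E$, with $E$ a supersingular elliptic curve. The main point is that a single divisor class, coming from $\sqrt{-p}\in\End(E)$, defines a translation of infinite order on many elliptic fibrations at once, however their fibers degenerate. This is why small primes need no separate construction.

It is natural to ask whether $q$ can be dispensed with. In \cite{Sch} all intersection numbers are polynomials in $p$, and Proposition \ref{prop:gram} shows that finitely many constructions of that kind cannot cover all primes. The characteristic polynomial itself is not subject to this obstruction.

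\begin{Theorem}\label{thm2}
For every sufficiently large prime $p$, the polynomial
\[
\Psi_p(x)=(x-1)^4(x+1)^2(x^2+1)^8-p^2x\,\frac{x^{22}+1}{x^2+1}
\]
is the characteristic polynomial of an automorphism of $X(p)$ of Salem degree $22$. No polynomial in $\Q[x,p]$ of degree less than $2$ in $p$ has this property.
\end{Theorem}

Unlike Theorem \ref{thm}, this is proved by counting. We do not exhibit the automorphism, and we do not know whether a formula in $p$ alone can cover every odd prime.

Sections \ref{s:ell} and \ref{s:salem} collect the tools. Sections \ref{s:Km}--\ref{s:higher} prove Theorem \ref{thm}, and Section \ref{s:p} proves Theorem \ref{thm2}.

\section{Elliptic fibrations and translations}\label{s:ell}

We work over an algebraically closed field $k$ of odd characteristic $p$, and refer to \cite{Huy} for generalities. Let $Y$ be a K3 surface. A \emph{root} is a class of square $-2$. For classes $e,v$ with $e^2=e.v=0$, the Eichler transformation
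\[
T(e,v):\ z\longmapsto z+(z.e)v-(z.v)e-\tfrac12v^2(z.e)e
\]
is an isometry of determinant $1$. It depends only on $v$ modulo $e$, and it satisfies $T(e,v)^{-1}=T(e,-v)$ and $T(me,v)=T(e,mv)$. If $v^2\ne0$ and $s_v$ denotes the reflection in $v$, then expanding both sides gives
\begin{equation}\label{eq:refl}
T(e,nv)=s_{v-(nv^2/2)e}\circ s_v .
\end{equation}

Call a pair $e,v\in\NS(Y)$ \emph{admissible} if $e\neq0$ is nef, $e^2=e.v=0$, $v^2\neq0$, and $v$ is orthogonal to all roots in $e^\perp$. By Riemann--Roch, the last condition says that $v.C=0$ for every irreducible curve $C$ with $e.C=0$.

For jacobian fibrations, the next lemma is the familiar description of translation by a section in the narrow Mordell--Weil lattice. We also need it for fibrations without a section.

\begin{Lemma}\label{lem:transl}
If $(e,v)$ is admissible, then $e$ defines an elliptic fibration. Translation by the restriction of $v$ to the generic fiber, repeated $m$ times if $e$ is $m$ times a primitive class, is an automorphism $\tau$ of $Y$ with $\tau_*=T(e,v)$.
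\end{Lemma}

\begin{proof}
We may assume that $e$ is primitive. Then $|e|$ is a genus one fibration without multiple fibers. Let $Y_\eta$ be its generic fiber and $V\subset\NS(Y)$ the span of the fiber components. We have $\Pic(Y_\eta)=\NS(Y)/V$ and $V\cap V^\perp=\Z e$. Hence $v$ gives an element of infinite order in $\Pic^0(Y_\eta)$. Since $\Pic^0$ of a cuspidal curve is killed by $p$, the curve $Y_\eta$ is smooth. Translation by $v$ extends to an automorphism $\tau$ of the minimal surface $Y$, and $\tau_*z\equiv z+(z.e)v \bmod V$.

Next, $\tau$ preserves each fiber component. Indeed, over the completed local ring at a point of the base there is a section $O$, and $v$ is equivalent to $O'-O$ plus a vertical divisor, for some section $O'$. As $v$ is orthogonal to all components, $O'$ has trivial image in the component group. So it lies in the identity component, and translation by it moves no component.

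Thus the isometry $\varphi=T(e,v)^{-1}\tau_*$ is trivial on $V$ and on $\NS(Y)/V$. The image of $\varphi-1$ lies in $V\cap V^\perp$, so $\varphi(z)=z+\ell(z)e$ for a linear form $\ell$. From $\varphi(z)^2=z^2$ we get $\ell(z)(z.e)=0$ for all $z$, whence $\ell=0$.
\end{proof}

For admissible pairs we denote this automorphism by $T(e,v)$ as well.

\section{Isometries and Salem numbers}\label{s:salem}

A \emph{Salem polynomial} is a monic irreducible polynomial in $\Z[x]$ with two real roots $\lambda>1$ and $1/\lambda$, whose other roots lie on the unit circle. We use the following fact, see \cite{McM} and \cite[Prop.~3.1]{EO}.

\begin{Theorem}\label{thm:salem}
The characteristic polynomial of an automorphism of a projective K3 surface $Y$ on $\NS(Y)$ is a product of cyclotomic polynomials and at most one Salem polynomial.
\end{Theorem}

An isometry and its inverse have the same characteristic polynomial, so we may work with push-forward throughout. The next lemma reduces our computation to blocks of size $4$ and $5$. The \emph{compression} of an endomorphism to a non-degenerate subspace $W$ is its restriction to $W$ followed by the orthogonal projection onto $W$.

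\begin{Lemma}\label{lem:blocks}
Let $\Q\delta\oplus W_0\oplus\dots\oplus W_m$ be an orthogonal decomposition of a non-degenerate quadratic space of dimension $22$. Let $g_l$ be an isometry of determinant $1$ of $\Q\delta\oplus W_l$, extended by the identity. Let $P_l$ be the characteristic polynomial of its compression to $W_l$, and put $\Pi=\prod P_l$. Then $g=g_m\cdots g_0$ has characteristic polynomial
\[
x\,\Pi(x)+x^{21}\Pi(1/x).
\]
\end{Lemma}

\begin{proof}
A vector of $W_l$ is fixed by $g_0,\dots,g_{l-1}$, and the factors after $g_l$ only change components along $\delta,W_{l+1},\dots,W_m$. So the compression $d$ of $g$ to $\delta^\perp$ is block triangular, with $\det(x-d)=\Pi(x)$.

Let $\mathrm{pr}$ be the projection onto $\delta^\perp$. The matrices $x-g$ and $x\,\mathrm{pr}-g$ differ only in the diagonal entry belonging to $\delta$. Therefore
\[
\det(x-g)=x\det(x-d)+\det(x\,\mathrm{pr}-g)=x\,\Pi(x)+\det(1-xg^{-1}\mathrm{pr}).
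\]
The compression of $g^{-1}$ to $\delta^\perp$ is the adjoint of $d$. Hence the last term equals $\det(1-xd)=x^{21}\Pi(1/x)$.
\end{proof}

\section{The Kummer model}\label{s:Km}

Let $i,j$ be generators of $(-p,-q)_\Q$ with
\[
i^2=-q,\qquad j^2=-p,\qquad ij=-ji .
\]
Choose a maximal order containing $\Z[i,j]$. If $p=3$, choose it to contain the order $\Z[i,\omega]$, where $\omega=(j-1)/2$. By Deuring's theorem this maximal order is $\End(E)$ for a supersingular elliptic curve $E$. Put $A=E\times E$. Then $X=\Km(A)$ is the surface $X(p)$, see \cite{Og1}.

The surface $X$ carries sixteen disjoint $(-2)$-curves $N_a$, $a\in A[2]$. Orthogonal to them lies a copy $\Lambda\subset \NS(X)$ of $\NS(A)$ with its form doubled. It is spanned by the fiber classes $F_1,F_2$ of the two projections $X\to E/{\pm1}=\PP^1$, and by classes $[\phi]$ for $\phi\in\End(E)$. Here $[\phi]$ is the component of the graph of $\phi$ orthogonal to the two fibers. We have
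\[
F_1^2=F_2^2=0,\quad F_1.F_2=2,\quad F_1.[\phi]=F_2.[\phi]=0,\quad [\phi].[\psi]=-2\tr(\phi\bar\psi),
\]
and $\NS(X)_\Q=\Lambda_\Q\oplus\bigoplus_a\Q N_a$. The key class is
\[
\pi=[j],\qquad \pi^2=-4p .
\]

The reducible fibers of $|F_1|$ and $|F_2|$ consist of one double curve and four of the $N_a$. Hence $(F_l,v)$ is admissible for every $v\in\Lambda$ with $v.F_l=0$ and $v^2\neq0$. The automorphism $T(F_2,n\pi)$ preserves $\Lambda$. So the same holds with $F_l$ replaced by either of the classes
\[
f=(t-1)F_1,\qquad f'=T(F_2,n\pi)F_1=F_1+tF_2+2n\pi .
\]
We obtain an automorphism of $X$ which fixes all the classes $N_a$:
\begin{equation}\label{eq:alpha}
\alpha=T(f',n[ij])\circ T(f,n[j])\circ T(f',n[i])\circ T(f,n[1]).
\end{equation}

\section{Fibrations through two nodes}\label{s:nodes}

The two projections give a map $X\to\PP^1\times\PP^1$ of degree $2$, branched along eight lines. We identify their sixteen intersection points, the \emph{nodes}, with $A[2]$. Then $X$ is a double cover of the blow-up at the nodes, and $N_a$ is the preimage of the exceptional curve over $a$. The covering involution is induced by $(1,-1)\in\Aut(A)$, so it sends $\pi$ to $-\pi$.

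Split $A[2]$ into the four cosets $\Delta_1,\dots,\Delta_4$ of the diagonal. Two distinct nodes $a,b$ in one coset do not lie on a common ruling. The pencil of curves of bidegree $(1,1)$ through them therefore gives a nef class of square zero,
\[
e_{ab}=F_1+F_2-N_a-N_b .
\]

\begin{Proposition}\label{prop:adm}
For every odd $p$, the pair $(e_{ab},\pi)$ is admissible.
\end{Proposition}

\begin{proof}
Let $C$ be an irreducible curve with $C.e_{ab}=0$. If the covering involution preserves $C$, then $C.\pi=0$. This applies to the $N_c$ and to the curves over the branch lines.

Otherwise $C$ lies over a component of a member of the pencil, and this component splits in the cover. The reducible members consist of branch lines, so the component is the graph of an automorphism $\gamma$ of $\PP^1$. It meets each branch line transversally. Since it splits, all these intersection points are nodes. Thus $\gamma$ permutes the four branch points of $E\to\PP^1$, and $C$ is the image in $X$ of the graph of a map
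\[
Q\mapsto\varepsilon Q+Q_0,\qquad \varepsilon\in\End(E)^\times,\ Q_0\in E[2].
\]
Consequently $C.\pi=-\tr(\varepsilon\bar j)$.

The isogeny $\varepsilon\bar j$ and its dual are inseparable, so this trace is divisible by $p$. Its absolute value is at most $2\sqrt p$. Hence it vanishes if $p\geq5$.

Let $p=3$. The graph passes through $a$ and $b$, and $a-b$ lies on the diagonal, so $\varepsilon$ fixes a point of order $2$. This excludes the orders $3$ and $6$, for which $\deg(\varepsilon-1)$ is odd. The group $\End(E)^\times$ is dicyclic of order $12$, and its elements of order $4$ invert $\omega$. So either $\varepsilon=\pm1$, or $\varepsilon$ anticommutes with $j=\omega-\omega^{-1}$. In both cases the trace is zero.
\end{proof}

Put $\tau_{ab}=T(e_{ab},n\pi)\in\Aut(X)$. For each $l=1,\dots,4$, label the points of $\Delta_l$ by $1,2,3,4$ in any order, and define
\begin{equation}\label{eq:beta}
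\beta_l=\tau_{14}\circ\tau_{13}^{-1}\circ\tau_{34}\circ\tau_{12}^{-1}.
\end{equation}

\begin{Remark}
Suppose that $E$ is given by $y^2=h(\xi)$ over $\F_p$, with Frobenius $j$. On the model $y^2=h(\xi_1)h(\xi_2)$ of $X$, the class $\pi$ is the difference of the two curves
\[
\xi_2=\xi_1^p,\qquad y=\pm h(\xi_1)^{(p+1)/2}.
\]
So $\tau_{ab}$ adds $n$ times this difference on each smooth fiber of $|e_{ab}|$. For non-isogenous factors, the fibrations $|e_{ab}|$ appear in Oguiso's classification \cite{Ogu}.
\end{Remark}

\section{Non-liftable automorphism}\label{s:g}

With \eqref{eq:alpha} and \eqref{eq:beta}, our automorphism is
\begin{equation}\label{eq:g}
g=\beta_4\circ\beta_3\circ\beta_2\circ\beta_1\circ\alpha\in\Aut(X).
\end{equation}
To apply Lemma \ref{lem:blocks}, put
\[
\delta=F_1+F_2+\frac{\pi}{2pn}=\frac{f+f'}{t},\qquad \delta^2=4-\frac4t\neq 0 .
\]
Let $W_0=\delta^\perp\cap\Lambda_\Q$. For $l=1,\dots,4$, let $W_l$ be spanned by the $N_a$ with $a\in\Delta_l$.

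\begin{Lemma}\label{lem:P}
The isometry $\beta_l$ is trivial on the orthogonal complement of $\Q\delta\oplus W_l$. Its compression to $W_l$ has characteristic polynomial $P$.
\end{Lemma}

\begin{proof}
By \eqref{eq:refl}, $\tau_{ab}$ is $s_\pi$ followed by the reflection in
\[
\pi+2pn\,e_{ab}=2pn(\delta-N_a-N_b).
\]
The reflections $s_\pi$ cancel in \eqref{eq:beta}. Hence $\beta_l=s_{r_4}s_{r_3}s_{r_2}s_{r_1}$, where $r_m=\delta-\nu_m$ and
\[
\nu_1=N_1+N_2,\quad \nu_2=N_3+N_4,\quad \nu_3=N_1+N_3,\quad \nu_4=N_1+N_4 .
\]
This proves the first claim. Set
\[
G=\begin{pmatrix}2&0&1&1\\0&2&1&1\\1&1&2&1\\1&1&1&2\end{pmatrix},\qquad
L=\begin{pmatrix}1&0&0&0\\2-2t&1&0&0\\2-t&2-t&1&0\\2-t&2-t&2-t&1\end{pmatrix}.
\]
The $\nu_m$ form a basis of $W_l$ with Gram matrix $-2G$. We have $r_m^2=-4/t$, so $s_{r_m}(z)=z+\frac t2(z.r_m)r_m$. Moreover $\frac t2\,r_m.r_{m'}=-L_{mm'}$ for $m'<m$.

For $z=\sum y_m\nu_m$, applying the four reflections in turn gives $\beta_lz=z+\sum c_mr_m$ with
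\[
c_m=\frac t2\Big(z+\sum_{m'<m}c_{m'}r_{m'}\Big).r_m .
\]
This says $Lc=tGy$. The compression is $y\mapsto y-c$, so its characteristic polynomial is $\det(uL+tG)$. Expanding this $4\times4$ determinant gives $P$.
\end{proof}

\begin{Lemma}\label{lem:R}
The compression of $\alpha$ to $W_0$ has characteristic polynomial $R$.
\end{Lemma}

\begin{proof}
The vectors
\[
v_1=n[1],\quad v_2=n[i],\quad v_3=n[j]+F_1,\quad v_4=n[ij]
\]
are orthogonal to each other and to $f$ and $f'$. Together with $f-f'$ they form a basis of $W_0$. We have $v_m^2=-4n^2d_m$ with $(d_m)=(1,q,p,pq)$, and $f.f'=2t(t-1)$. Put $f_m=f$ for odd $m$ and $f_m=f'$ for even $m$. Then $\alpha$ applies $T(f_m,v_m)$ for $m=1,\dots,4$ in turn.

Let $z\in W_0$ have coefficient $c_m$ at $v_m$, and put $b_0=z.f'$ and $b_1=z.f=-b_0$. Let $b_{m+1}$ be the intersection number of $f_{m+1}$ with the image of $z$ after $m$ steps. Step $m$ replaces $c_m$ by $c_m+b_m$ and keeps the other $c$'s, and
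\[
b_{m+1}=b_{m-1}+4n^2t(t-1)\,d_m\,(2c_m+b_m).
\]
In particular, the compression of $\alpha$ to the span of the $v_m$ is unipotent triangular. By the Schur complement formula, the polynomial we seek is therefore $u^4(x-\theta)$, with $\theta\in\Q(x)$ obtained as follows. One chooses the $c_m$ so that $\alpha$ multiplies each of them by $x$, and then $\theta$ is the factor by which $\alpha$ multiplies the component along $f-f'$.

Normalize $b_1=1$, so that $b_0=-1$ and $\theta=(b_5-b_4)/2$. The condition on the $c_m$ reads $c_m=b_m/u$. It turns the recursion into $b_{m+1}=b_{m-1}+a_mb_m$ with $a_m=d_mw/u$. Four steps give
\[
b_5-b_4=2-\sum a_m+(a_1+a_3)(a_2+a_4)-a_2a_3(a_1+a_4)+a_1a_2a_3a_4 .
\]
Substituting the $d_m$ yields $u^4(x-\theta)=R$.
\end{proof}

\begin{Lemma}\label{lem:22}
The characteristic polynomial of $g$ on $\NS(X)$ is $S$, and $S$ is a Salem polynomial.
\end{Lemma}

\begin{proof}
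The first claim follows from Lemmas \ref{lem:blocks}, \ref{lem:P} and \ref{lem:R}. By Theorem \ref{thm:salem}, it remains to exclude a cyclotomic factor $\Phi_m$. Modulo $t$ we have $P\equiv u^4$ and $R\equiv u^5$, hence
\[
S\equiv(x-1)^{22}\pmod{2p}.
\]
So $\Phi_m(1)$ would be divisible by both $2$ and $p$. For $m>1$ this is impossible, as $\Phi_m(1)$ is $1$ or a prime. Finally $S(1)=2R(1)P(1)^4\neq0$, because $P(1)=4t^4$ and $R(1)=-\frac12p^2q^2w(1)^4$.
\end{proof}

\section{Higher Artin invariants}\label{s:higher}

Let $Y$ be any supersingular K3 surface over $k$. Then $\NS(Y)$ is an even lattice of signature $(1,21)$ with discriminant group $\F_p^{2\sigma}$ \cite{Ar}. These properties determine it up to isometry \cite{RS}. The following comparison is the one used in \cite{Yu} and \cite{Br2}.

\begin{Lemma}\label{lem:embed}
There is an isometric embedding $\NS(Y)\subset\NS(X)$ such that $p\NS(X)\subset\NS(Y)$ and the nef cone of $Y$ contains that of $X$.
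\end{Lemma}

\begin{proof}
If $\sigma>1$, the discriminant form has an isotropic line. This defines an even overlattice with invariant $\sigma-1$. By induction and uniqueness we obtain $\NS(Y)\subset\NS(X)\subset\NS(Y)^\vee$, and so $p\NS(X)\subset\NS(Y)$.

The ample cone of $X$ meets no hyperplane orthogonal to a root of $\NS(Y)$. Thus it lies in a single Weyl chamber of $\NS(Y)$. After changing the embedding by a sign and an element of the Weyl group of $Y$, this chamber is the ample cone of $Y$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm}}
If $\sigma=1$, then $Y\cong X$ by \cite{Og1}, and we take the automorphism \eqref{eq:g}. Let $\sigma>1$ and $p^2\mid n$. Each of the twenty factors of \eqref{eq:g} has the form
\[
T(e,nv)=T\big(pe,\tfrac np v\big)
\]
with $(e,v)$ admissible on $X$. By Lemma \ref{lem:embed}, both $pe$ and $\frac npv$ lie in $\NS(Y)$, and $pe$ is nef on $Y$. Every root of $\NS(Y)$ is a root of $\NS(X)$, so this pair is admissible on $Y$. By Lemma \ref{lem:transl}, the word \eqref{eq:g} therefore defines an automorphism $g$ of $Y$, with the same action on $\NS(Y)_\Q=\NS(X)_\Q$. In both cases, Lemma \ref{lem:22} shows that its characteristic polynomial is the Salem polynomial $S$.

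The last assertion follows by the argument of \cite{EO}. Suppose that $g^r$, $r\ne0$, extends to a smooth projective lift of $Y$ to characteristic zero. The N\'eron--Severi group of the geometric generic fiber specializes to a $g^r$-stable sublattice of $\NS(Y)$ of rank between $1$ and $20$. But a positive power of a Salem number of degree $22$ again has degree $22$. So $g^r$ acts irreducibly on $\NS(Y)_\Q$, a contradiction.
\qed

\section{Formulas in the characteristic alone}\label{s:p}

We first explain why the intersection numbers in our construction cannot all be polynomials in $p$.

\begin{Proposition}\label{prop:gram}
Let $G(s)$ be a symmetric $22\times22$ matrix over $\Q[s]$. There is an integer $M\geq1$ such that, for all large primes $p\equiv1\bmod M$, the matrix $G(p)$ is not the Gram matrix of a basis of $\NS(X(p))_\Q$.
\end{Proposition}

\begin{proof}
We may assume $\det G\neq0$. Diagonalize $G$ over $\Q(s)$, with entries $c_ms^{k_m}(1+O(s))$, where $c_m\in\Q^\times$. Choose $M$ so that $-1$ and all $c_m$ are squares in $\Q_p$ whenever $p\equiv1\bmod M$. For large such $p$, the form $G(p)$ is a sum of copies of $\langle1\rangle$ and $\langle p\rangle$ over $\Q_p$. Its anisotropic part then has dimension at most $2$.

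On the other hand, by Section \ref{s:Km}, $\NS(X(p))\otimes\Q_p$ is a sum of nine hyperbolic planes and a multiple of the norm form of the division algebra $\End(E)\otimes\Q_p$. Its anisotropic part has dimension $4$.
\end{proof}

To prove Theorem \ref{thm2} we use lattices built from ideals, following Gross and McMullen \cite{GM}, and McMullen's obstructing roots \cite{McM2}. These tools were adapted to supersingular surfaces in \cite{BG}. Brandhorst's criterion for preserving a chamber \cite{Br3} requires the determinant of the lattice to exceed the discriminant of the polynomial. That fails here, so we count ideal classes instead.

We also need Ogus' crystalline Torelli theorem \cite{Og2}. Let $p>3$ and $N=\NS(X(p))$. The period of $X(p)$ is an isotropic line in $(N^\vee/N)\otimes k$ which is not defined over $\F_p$. An isometry of $N$ comes from an automorphism if and only if it preserves the period and the ample cone.

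\subsection*{Proof of Theorem \ref{thm2}}
\emph{Step 1: the field.} Write $\Psi_p(x)=x^{11}\psi(x+1/x)$. Then
\[
\psi(y)=(y-2)^2(y+2)y^8-p^2B(y),
\]
where $x^{10}B(x+1/x)=\Phi_{44}(x)$. The polynomial $B$ has ten simple roots in $(-2,2)$, and $B(\pm2)=1$. For large $p$, therefore, $\psi$ has ten roots in $(-2,2)$ and one root $p^2+O(1)$. A given root of unity is a zero of $\Psi_p$ for at most one $p$. So for large $p$ there is no cyclotomic factor, and $\Psi_p$ is a Salem polynomial by Kronecker's theorem.

Let $\lambda>1$ be its root, $y=\lambda+1/\lambda$, $K=\Q(\lambda)$ and $K_0=\Q(y)$. Write $z\mapsto\bar z$ for the involution of $K/K_0$. Let $\mathfrak d$ and $D$ be the different and discriminant of $K_0$. Then $D\le\operatorname{disc}\psi\ll p^{40}$. We have $\psi(\pm2)=-p^2$, and modulo $p$
\[
p^{-2}\psi(2+pZ)\equiv2^{10}Z^2-1,\qquad p^{-2}\psi(-2+p^2Z)\equiv2^{12}Z-1 .
\]
Hensel's lemma gives $(y-2)=\mathfrak p_1\mathfrak p_2$ and $(y+2)=\mathfrak p_3^2$, with three distinct primes of norm $p$. Since $\lambda$ has discriminant $y^2-4$ over $K_0$, the finite primes ramified in $K/K_0$ are exactly $\mathfrak p_1$ and $\mathfrak p_2$. As $(\lambda-1)^2=\lambda(y-2)$, the relative different is $(\lambda-1)$. The discriminant of $K$ has absolute value $p^2D^2$.

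\emph{Step 2: lattices.} Call $a\in K_0$ \emph{positive} if it is positive at the ten real places which become complex in $K$. Let $\mathcal C$ be the group of ideals of $K_0$ modulo those with a positive generator, so that $|\mathcal C|\le2^{10}h(K_0)$. Since $K/K_0$ ramifies at a finite prime, class field theory shows that the norm map from the class group of $K$ to $\mathcal C$ is onto. Hence at least $2^{-10}h(K)/h(K_0)$ ideal classes $[I]$ of $K$ satisfy
\[
a\,N_{K/K_0}(I)=\mathfrak d^{-1}\quad\text{for some positive } a.
\]
For each of these classes fix $I$ and $a$, and give $I$ the form $z.z'=-\Tr_{K/\Q}(az\bar z')$. This lattice is even of signature $(1,21)$, and $I^\vee=(\lambda-1)^{-1}I$. So $I^\vee/I\cong\F_p^2$ and $I\cong N$. Multiplication by $\lambda$ is an isometry with characteristic polynomial $\Psi_p$, and it is trivial on $I^\vee/I$. By the Torelli theorem, it suffices to find one class for which it preserves a Weyl chamber.

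The units of $K_0$ together with $\lambda$ generate a subgroup of finite index in the units of $K$. Computing its regulator gives $\Reg(K)\le2^{10}\Reg(K_0)\log\lambda$. The Brauer--Siegel theorem says that $h\cdot\Reg=|\mathrm{disc}|^{1/2+o(1)}$ for fields of fixed degree \cite[Ch.~XVI]{La}. So for every $\eta>0$ the number of our classes is
\begin{equation}\label{eq:all}
\gg_\eta\ p^{1-2\eta}D^{1/2-3\eta}/\log p .
\end{equation}

\emph{Step 3: obstructed classes.} The eigenvectors for $\lambda^{\pm1}$ span a hyperbolic plane in $I\otimes\R$, and $\lambda$ preserves each half of its positive cone. If $\lambda$ preserves no chamber, this cone must meet $r^\perp$ for some root $r\in I$. The component of $r$ in the plane is non-zero, so it has negative square. This means that $\kappa=ar\bar r$ is positive at the eleventh real place too. Thus $\kappa\in\mathfrak d^{-1}$ is totally positive, and $r^2=-2$ says that $\Tr_{K_0/\Q}\kappa=1$. The integral ideal $J=rI^{-1}$ has relative norm $\kappa\mathfrak d$, and it determines $[I]$.

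All such $\kappa$ lie in the unit ball of $K_0\otimes\R$. The lattice $\mathfrak d^{-1}$ has covolume $D^{-1/2}$. Its dual is the ring of integers, which has no non-zero vector of length less than $1$. By transference, the covering radius of $\mathfrak d^{-1}$ is bounded by an absolute constant. Comparing volumes of Voronoi cells, we find $O(D^{1/2})$ possibilities for $\kappa$.

Each $\kappa$ fixes the absolute norm of $J$, which is at most $D$. By the divisor bound, this leaves $O_\eta(D^\eta)$ ideals $J$. So only $O_\eta(D^{1/2+\eta})$ classes fail. Take $\eta=1/200$. Since $D\ll p^{40}$, this number is smaller than \eqref{eq:all} for large $p$, which proves the first assertion.

\emph{Step 4: the degree in $p$.} Suppose that $\Psi(x,s)\in\Q[x,s]$ and that, for all large $p$, $\Psi(x,p)$ is the characteristic polynomial of some $g\in\Aut(X(p))$ of Salem degree $22$. Take a large $p$ which splits completely in the splitting field of $\Psi(x,0)$. The eigenvalues of $g$ on $N^\vee/N$ then lie in $\F_p$. So $g$ acts by the same scalar on the period and on its Galois conjugate, and hence on all of $N^\vee/N$. Being an isometry, it acts as $\pm1$. Thus $(g\mp1)N^\vee\subset N$, and $p^2$ divides the non-zero integer $\Psi(\pm1,p)$. This happens for infinitely many $p$, so $\Psi$ has degree at least $2$ in $s$.
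\qed

\end{document}
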